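\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KA}{\overrightarrow{\mathcal{K}}_A}
\newcommand{\oT}{\overline{T}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\add}{add}

\title{On Galois coverings and exchange sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
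\maketitle

\begin{abstract}
Let $T$ and $T'$ be basic tilting modules over a finite dimensional
algebra, joined by a walk in the Hasse diagram of tilting modules.
A theorem of P.~Le~Meur asserts that their endomorphism algebras have
the same connected Galois coverings with any given group. We give a
short elementary proof. When $T$ and $T'$ are neighbours, both algebras
are full subcategories of the category formed by the indecomposable
summands of $T\oplus T'$. We show that a connected Galois covering of
either algebra extends to this category, uniquely up to equivalence.
\end{abstract}

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed
field $k$, assumed basic and connected, and let $G$ be a group. Write
$\Gal_A(G)$ for the set of equivalence classes of connected Galois
coverings of $A$ with group $G$. Many invariants of $A$ are shared by
the endomorphism algebra of a tilting $A$-module $T$, which raises the
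question:
\begin{center}
\hfill\textit{are the sets $\Gal_A(G)$ and $\Gal_{\End_A(T)}(G)$ in
bijection?}\hfill$(P)$
\end{center}
An algebra is simply connected when these sets are empty for all
$G\neq 1$. So $(P)$ contains the question whether tilting preserves
simple connectedness, studied in \cite{AS} and \cite{AMP}. Le~Meur gave
the following answer in terms of the Hasse diagram $\KA$ of basic
tilting modules, of any finite projective dimension. Here
$D=\Hom_k(-,k)$.

\begin{Thm}[{\cite[Thm.~1]{LM}}]\label{thm}
Let $T$ and $T'$ be basic tilting $A$-modules and let $G$ be any group.
\begin{enumerate}
\item If $T$ and $T'$ belong to the same connected component of $\KA$,
there is a bijection between $\Gal_{\End_A(T)}(G)$ and
$\Gal_{\End_A(T')}(G)$.
\item If the component of $T$ contains $A$ or $DA$, there is a bijection
between $\Gal_A(G)$ and $\Gal_{\End_A(T)}(G)$.
\end{enumerate}
The latter bijection thus exists for every $T$ when $\KA$ is connected,
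for instance when $A$ is of finite representation type.
\end{Thm}

\begin{Cor}[{\cite[Cor.~2]{LM}}]\label{cor}
Whether $\End_A(T)$ is simply connected depends only on the component of
$T$ in $\KA$. On the components of $A$ and of $DA$, it is simply
connected exactly when $A$ is.
\end{Cor}

The purpose of this note is to give a simpler proof of
Theorem~\ref{thm}. We deduce it from the next statement, in which the
modules need not be tilting.

\begin{Prop}\label{prop}
Let $T=X\oplus\oT$ and $T'=Y\oplus\oT$ be basic $A$-modules, with $X,Y$
indecomposable and $\Ext^1_A(T,T)=\Ext^1_A(T',T')=0$. Assume that there
is a non-split exact sequence
\begin{equation}
0\to X\xrightarrow{\iota}N\xrightarrow{\pi}Y\to 0,
\qquad N\in\add(\oT).\tag{$\varepsilon$}
\end{equation}
Let $\E=\End_A(X\oplus Y\oplus\oT)$, with its full subcategories
$\B=\End_A(T)$ and $\B'=\End_A(T')$. Then, for every group $G$,
restriction of coverings defines bijections
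\[
\Gal_{\B}(G)\xleftarrow{\ \sim\ }\Gal_{\E}(G)
\xrightarrow{\ \sim\ }\Gal_{\B'}(G).
\]
\end{Prop}

The two bijections are dual, so only one needs a proof. The module $Y$
is the cokernel of a matrix $u$ with entries in $\B$, and $\E$ is
obtained from $\B$ by adjoining $u$ as a two-term complex. To extend a
covering of $\B$, we lift $u$ and adjoin the orbit of the lift. Every
covering of $\E$ turns out to have this form, for any choice of the lift.

The proof in \cite{LM} lifts $T$ to a covering of $A$ by means of the
push-down functor. It then shows that the resulting covering of
$\End_A(T)$ is independent of choices, and inverts the construction
through the double centraliser property \cite[\S2]{LM}. Three conditions
on $T$ have to be propagated along $\KA$ \cite[\S3]{LM}, and $\KA$ has
to be compared with the Hasse diagram of $\End_A(T)$ \cite[\S4]{LM}.
This lifting method was carried over to tilting complexes over piecewise
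hereditary algebras in \cite{LM2}. Its propagation step was extended to
support $\tau$-tilting pairs, for torsion-free groups, in \cite{PPW}.
The proof below needs no modules over a covering, no inverse
construction and no second Hasse diagram. From tilting theory it takes
only Happel and Unger's description of the arrows of $\KA$, which is
also the starting point of \cite{LM}.

Several ingredients come from earlier work. The idea of lifting exchange
sequences one at a time is Le~Meur's. Lemma~\ref{lift} plays the role of
\cite[Lem.~3.2]{LM}, and the end of the proof of Lemma~\ref{extend}
adapts the argument of \cite[Prop.~3.7]{LM}. The first part of
Lemma~\ref{cokernel} is the uniqueness of minimal approximations
\cite{AuS}. Replacing $Y$ by a two-term complex is usual in the
construction of derived equivalences \cite{HX,La}, as is extending a
covering to homotopy categories (\cite{As}, \cite[\S2]{LM2}).
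Restriction of coverings to full subcategories is studied, in the
language of gradings, in \cite{CRS}. The contribution of this note is
Proposition~\ref{prop} and the resulting proof of Theorem~\ref{thm}.

Section~\ref{s1} fixes the terminology. In Section~\ref{s2} we extend
coverings from $\B$ to $\E$, and recover a covering of $\E$ from its
restriction. The three statements above are proved in Section~\ref{s3}.

\section{Definitions and a preparatory lemma}\label{s1}

\textbf{Linear categories} (see \cite{BG}). Categories and functors are
$k$-linear. A category $\C$ is \emph{connected} if any two objects are
joined by a zigzag of non-zero morphisms. It is \emph{locally bounded} if
its objects are pairwise non-isomorphic and, for each object $x$, the
algebra $\C(x,x)$ is local and
$\bigoplus_y\bigl(\C(x,y)\oplus\C(y,x)\bigr)$ is finite dimensional.
A basic algebra is regarded as a locally bounded category whose objects
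form a complete set of primitive orthogonal idempotents. Modules are
finite dimensional left modules. For a basic module $T$, the category
$\End_A(T)$ is thus the full subcategory of modules formed by the terms
of an indecomposable decomposition of $T$.

\medskip
\textbf{Tilting modules.} A module $T$ is \emph{tilting} if it has
finite projective dimension, $\Ext_A^i(T,T)=0$ for $i>0$, and $A$ has a
finite coresolution in $\add(T)$. Isomorphism classes of basic tilting
modules are ordered by inclusion of the classes
$T^\perp=\{Z\mid\Ext^{>0}_A(T,Z)=0\}$ (see \cite{RS,HU}). The greatest
element is $A$, and $\KA$ is the Hasse diagram. By \cite{HU}, there is an
arrow $T\to T'$ in $\KA$ exactly when $T=X\oplus\oT$ and $T'=Y\oplus\oT$,
with $X,Y$ indecomposable and related by a non-split exact sequence
$(\varepsilon)$.

\medskip
\textbf{Matrices and complexes.} Let $\C^\oplus$ be the category whose
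objects are finite sequences $x_1\oplus\dots\oplus x_t$ of objects of
$\C$, with matrices as morphisms. Let $K(\C)$ be the homotopy category of
two-term complexes $P=(d_P\colon P_1\to P_0)$ in $\C^\oplus$. Its
morphisms $P\to Q$ are the pairs $(f_1,f_0)$ with $f_0d_P=d_Qf_1$, modulo
the pairs $(sd_P,d_Qs)$ with $s\colon P_0\to Q_1$. We view $\C$ as a full
subcategory of $K(\C)$ through $x\mapsto(0\to x)$. Functors and group
actions extend entrywise to $\C^\oplus$ and $K(\C)$, and we keep the same
letters for the extensions.

\medskip
\textbf{Galois coverings} (see \cite{Ga}). A \emph{Galois covering with
group $G$} is a functor $F\colon\C\to\B$ together with an action of $G$
on $\C$, free on objects, such that $Fg=F$ for all $g\in G$ and $F$
induces an isomorphism $\C/G\to\B$. Explicitly, the last condition says
that the fibre over each object is one $G$-orbit, and that $F$ induces
bijections
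\begin{equation}
\bigoplus_{g\in G}\C(x,gy)\xrightarrow{\ \sim\ }\B(Fx,Fy).\tag{$*$}
\end{equation}
Applying $g^{-1}$ to the summand indexed by $g$ gives the equivalent
condition with $\bigoplus_g\C(gx,y)$, which we also call $(*)$. The
covering is \emph{connected} if $\C$ is both connected and locally
bounded. Two coverings $F,F'$ of $\B$ are \emph{equivalent} if
$F'\varphi=\psi F$ for some isomorphism $\varphi$ and some automorphism
$\psi$ of $\B$ fixing every object.

The \emph{restriction} of $F$ over a full subcategory of $\B$ is obtained
by keeping the objects of $\C$ lying over it, with all their morphisms.
It is a Galois covering with group $G$. Since $\psi$ fixes the objects,
equivalent coverings have equivalent restrictions.

The following facts are standard.

\begin{lem}\label{basic}
Let $F\colon\C\to\B$ be a Galois covering with group $G$, where $\B$ is
locally bounded.
\begin{enumerate}
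\item[(a)] If $x\not\simeq gx$ for all objects $x$ and all $g\neq1$, then
$\C$ is locally bounded.
\item[(b)] If $\C$ is connected, every automorphism $\sigma$ of $\C$ with
$F\sigma=F$ belongs to $G$.
\item[(c)] The functors $\C^\oplus\to\B^\oplus$ and $K(\C)\to K(\B)$
satisfy $(*)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Finite dimensionality follows from $(*)$. The algebra $\C(x,x)$
embeds in a finite dimensional local algebra, so it is local. Isomorphic
objects lie in the same fibre, hence are equal by hypothesis.

(b) After composing with an element of $G$, we may assume that $\sigma$
fixes an object. If $\sigma$ fixes one end of a non-zero morphism $f$,
then $F\sigma f=Ff$ and $(*)$ show that it fixes $f$ and its other end.
So $\sigma$ is the identity.

(c) For matrices, apply $(*)$ to each entry. The space $K(\C)(P,Q)$ is
the middle homology of
\[
\C^\oplus(P_0,Q_1)\to\C^\oplus(P_1,Q_1)\oplus\C^\oplus(P_0,Q_0)
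\to\C^\oplus(P_1,Q_0).
\]
The functor $F$ identifies the direct sum of these complexes for the
pairs $(P,gQ)$ with the complex for $(FP,FQ)$, and homology commutes with
direct sums.
\end{proof}

\section{Galois coverings associated with an exchange sequence}\label{s2}

In this section we keep the hypotheses and notation of
Proposition~\ref{prop}, and all coverings have group $G$. Note that
$X\not\simeq Y$, because $\Ext_A^1(Y,X)\neq0=\Ext^1_A(X,X)$. So $\E$ is
locally bounded, and its objects are those of $\B$ together with $Y$.

\subsection{Description of $\E$ in terms of $\B$}

An \emph{approximation} is a morphism
$u=(u_j)\colon X\to M=M_1\oplus\dots\oplus M_t$ of $\B^\oplus$, with all
$M_j\neq X$, through which every morphism from $X$ to an object of $\B$
other than $X$ factors. It is \emph{reduced} if no component $u_j$ can be
deleted without losing this property. In that case every $u_j$ is
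non-zero. These notions involve only the category $\B$ and its object
$X$, so they are preserved by automorphisms of $\B$ fixing the objects.

Let $\B[u]$ be the full subcategory of $K(\B)$ formed by the objects of
$\B$ and the complex $u$.

\begin{lem}\label{cokernel}
A reduced approximation $u$ fits into a non-split exact sequence
$0\to X\xrightarrow{u}M\xrightarrow{v}Y\to0$. For any such $v$, taking
cokernels defines an isomorphism $H_v\colon\B[u]\to\E$ which is the
identity on $\B$.
\end{lem}

\begin{proof}
We have $\iota=pu$ for some $p\colon M\to N$. Since
$\Ext^1_A(Y,M)=0$, we also have $u=q\iota$ for some $q\colon N\to M$.
Thus $(1-qp)u=0$. If an entry of the matrix $1-qp$ were invertible, its
row would express one $u_j$ in terms of the others, and $u$ would not be
reduced. So $1-qp$ lies in the radical of $\End_A(M)$, and $qp$ is
invertible. Hence $N=p(M)\oplus\ker q$ with $\iota(X)\subseteq p(M)$, and
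$\ker q\in\add(\oT)$ is isomorphic to a summand of $Y$. As $T'$ is basic,
$\ker q=0$. So $p$ is an isomorphism and we may take $v=\pi p$.

Each object $P$ of $\B[u]$ now comes with an exact sequence
\[
0\to P_1\xrightarrow{d_P}P_0\xrightarrow{c_P}H_vP\to0,
\]
where $c_P=v$ if $P=u$, and $c_P$ is the identity otherwise. For
$f\colon P\to Q$, define $H_vf$ by $(H_vf)c_P=c_Qf_0$. The functor $H_v$
is bijective on objects. It is full: given $h\colon H_vP\to H_vQ$, the
map $hc_P$ lifts to some $f_0\colon P_0\to Q_0$ because
$\Ext^1_A(P_0,Q_1)=0$, and $f_0$ induces $f_1$ on the kernels. It is
faithful: if $c_Qf_0=0$, then $f_0=d_Qs$ for some $s$, and $f_1=sd_P$
because $d_Q$ is injective.
\end{proof}

\subsection{Construction of the Galois covering $F[\hu]$}

Let $F\colon\C\to\B$ be a Galois covering. A \emph{lifted approximation}
for $F$ is a morphism $\hu\colon\hX\to\hM$ of $\C^\oplus$ such that
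$F\hu$ is a reduced approximation.

\begin{lem}\label{lift}
Every Galois covering of $\B$ has a lifted approximation.
\end{lem}

\begin{proof}
Fix $\hX$ over $X$. By $(*)$, each space $\B(X,Z)$ with $Z\neq X$ has a
basis consisting of images of morphisms with source $\hX$. Together,
these finitely many images are the components of an approximation. Delete
components until it is reduced.
\end{proof}

Let $\hu$ be any lifted approximation and put $u=F\hu$. Let $\C[\hu]$ be
the full subcategory of $K(\C)$ formed by the objects of $\C$ and the
complexes $g\hu$, for $g\in G$. Then $F$ extends to a functor
\[
F[\hu]\colon\C[\hu]\longrightarrow\B[u].
\]

\begin{lem}\label{extend}
The functor $F[\hu]$ is a Galois covering. It is a connected covering if
and only if $F$ is.
\end{lem}

\begin{proof}
The complexes $g\hu$ are pairwise distinct, because the objects $g\hX$
are, and they form the fibre over $u$. So the first assertion follows
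from Lemma~\ref{basic}(c).

The entries of $\hu$ are non-zero. Hence, for each object $P$ of
$\C[\hu]$, all the summands of $P_1$ and $P_0$ lie in one connected
component of $\C$. There is no non-zero morphism between complexes lying
in different components. So $\C$ is connected if $\C[\hu]$ is. Conversely,
since $v\neq0$, Lemma~\ref{cokernel} shows that $u$ receives a non-zero
morphism from an object of $\B$. By $(*)$, each $g\hu$ receives one from
an object of $\C$. So $\C[\hu]$ is connected if $\C$ is.

If $\C[\hu]$ is locally bounded, so is its full subcategory $\C$. Assume
that $\C$ is locally bounded. By Lemma~\ref{basic}(a), it remains to show
that $\hu\simeq g\hu$ forces $g=1$. Let $f\colon\hu\to g\hu$ be an
isomorphism with inverse $f'$. Then $f_1'f_1=1-s\hu$ for some
$s\colon\hM\to\hX$. Since $u$ is not a section, $s\hu$ is a non-unit of
the local algebra $\C(\hX,\hX)$. So $f_1'f_1$ is invertible, and likewise
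$f_1f_1'$. Thus $\hX\simeq g\hX$, and $g=1$.
\end{proof}

\subsection{Recovering a Galois covering of $\E$ from its restriction}

\begin{lem}\label{recover}
Let $E\colon\D\to\E$ be a Galois covering with restriction
$F\colon\C\to\B$. Let $\hu$ be any lifted approximation for $F$, and put
$u=F\hu$. Then there are a cokernel $v\colon M\to Y$ of $u$ and an
isomorphism $\hH\colon\C[\hu]\to\D$ such that
\[
E\circ\hH=H_v\circ F[\hu].
\]
\end{lem}

\begin{proof}
Take a cokernel $w\colon M\to Y$ of $u$ (Lemma~\ref{cokernel}) and an
object $y$ over $Y$. By $(*)$, we can write $w$ as a finite sum
$\sum_gEw_g$ with $w_g\colon\hM\to gy$, and $wu=0$ gives $w_g\hu=0$ for
every $g$. Hence $Ew_g=a_gw$, with $a_g\in\End_A(Y)$ and $\sum_ga_g=1$.
As $\End_A(Y)$ is local, some $a_g$ is invertible. For this $g$, put
$\hY=gy$ and $\hv=w_g$. Then $\hv\hu=0$, and $v=E\hv$ is a cokernel of
$u$.

For each object $z$ of $\D$, the exact sequence
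\[
0\to\Hom_A(Y,Ez)\to\Hom_A(M,Ez)\to\Hom_A(X,Ez)
\]
is, by $(*)$, the direct sum over $h\in G$ of the sequences
\[
0\to\D(\hY,hz)\to\D^\oplus(\hM,hz)\to\D(\hX,hz).
\]
These are therefore exact, that is, $\hv$ is a cokernel of $\hu$ in
$\D^\oplus$. Consequently $h\hv$ is a cokernel of $h\hu$ for every $h$.
Taking these cokernels defines a functor $\hH\colon\C[\hu]\to\D$ which is
the identity on $\C$ and sends $h\hu$ to $h\hY$. Since $E(h\hv)=v$, we
have $E\circ\hH=H_v\circ F[\hu]$.

On objects, $\hH$ is bijective and commutes with $G$. For objects $P,Q$
of $\C[\hu]$, property $(*)$ for $F[\hu]$ and for $E$ identifies the map
\[
\bigoplus_{h\in G}\C[\hu](P,hQ)\longrightarrow
\bigoplus_{h\in G}\D(\hH P,h\hH Q)
\]
induced by $\hH$ with a bijection induced by $H_v$. So each summand of
this map is bijective, and $\hH$ is an isomorphism.
\end{proof}

\section{Comparison of the Galois coverings of $\End_A(T)$ and
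$\End_A(T')$}\label{s3}

\begin{proof}[Proof of Proposition~\ref{prop}]
By Lemmas~\ref{lift}, \ref{extend} and~\ref{recover}, the restriction of
a connected Galois covering of $\E$ over $\B$ is connected. So
restriction defines a map $\Gal_\E(G)\to\Gal_\B(G)$. It is surjective,
because a connected covering $F$ of $\B$ is the restriction of the
connected covering $H_v\circ F[\hu]$.

For injectivity, let $E,E'$ be connected Galois coverings of $\E$ whose
restrictions $F\colon\C\to\B$ and $F'\colon\C'\to\B$ are equivalent, say
$F'\varphi=\psi F$. Choose a lifted approximation $\hu$ for $F$ and put
$u=F\hu$. Then $\varphi\hu$ is a lifted approximation for $F'$, since its
image is $\psi u$. By Lemma~\ref{basic}(b), we have
$\varphi G\varphi^{-1}=G$, so $\varphi$ maps the orbit of $\hu$ onto that
of $\varphi\hu$. Applied entrywise, $\varphi$ and $\psi$ therefore give
isomorphisms
\[
\varphi\colon\C[\hu]\to\C'[\varphi\hu],\qquad
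\psi\colon\B[u]\to\B[\psi u],\qquad\text{with}\quad
F'[\varphi\hu]\circ\varphi=\psi\circ F[\hu].
\]
Lemma~\ref{recover}, applied to $(E,\hu)$ and to $(E',\varphi\hu)$,
provides $v,\hH$ and $v',\hH'$. Then
\[
E'\circ(\hH'\varphi\hH^{-1})=(H_{v'}\psi H_v^{-1})\circ E,
\]
and $H_{v'}\psi H_v^{-1}$ is an automorphism of $\E$ fixing every object.
So $E$ and $E'$ are equivalent.

Finally, the pair $(DT',DT)$ satisfies the hypotheses of the proposition
over $A^{op}$, with the sequence $0\to DY\to DN\to DX\to0$. By what we
have proved, restriction is a bijection
$\Gal_{\E^{op}}(G)\to\Gal_{(\B')^{op}}(G)$. Passing to opposite
categories preserves Galois coverings, connectedness, equivalence and
restriction. This gives the bijection $\Gal_\E(G)\to\Gal_{\B'}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
1) Proposition~\ref{prop} applies to every arrow of $\KA$. Compose the
resulting bijections, or their inverses, along a walk from $T$ to $T'$.

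2) Both $\End_A(A)$ and $\End_A(DA)$ are isomorphic to $A^{op}$, and
$F\mapsto F^{op}$ identifies $\Gal_A(G)$ with $\Gal_{A^{op}}(G)$. So 2)
follows from 1).

If $A$ is of finite representation type, the poset of basic tilting
modules is finite. It has a greatest element, so its Hasse diagram is
connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm} to every non-trivial group $G$.
\end{proof}

\section*{Final remark}

The proof of Proposition~\ref{prop} does not use that $k$ is
algebraically closed, and it involves neither projective dimensions nor
the groups $\Ext^i$ for $i\geqslant2$. The first assertion of
Theorem~\ref{thm} therefore holds, over any field, for basic rigid
modules linked by a chain of exchange sequences through basic rigid
modules. The argument does not address $(P)$ for a tilting module which
is linked in this way neither to $A$ nor to $DA$.

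\begin{thebibliography}{99}

\bibitem{As} H.~Asashiba.
A generalization of Gabriel's Galois covering functors and derived
equivalences. \emph{J. Algebra}, 334:109--149, 2011.

\bibitem{AMP} I.~Assem, E.~N.~Marcos and J.~A.~de~la~Pe\~na.
The simple connectedness of a tame tilted algebra.
\emph{J. Algebra}, 237:647--656, 2001.

\bibitem{AS} I.~Assem and A.~Skowro\'nski.
Tilting simply connected algebras.
\emph{Comm. Algebra}, 22:4611--4619, 1994.

\bibitem{AuS} M.~Auslander and S.~O.~Smal\o.
Preprojective modules over Artin algebras.
\emph{J. Algebra}, 66:61--122, 1980.

\bibitem{BG} K.~Bongartz and P.~Gabriel.
Covering spaces in representation theory.
\emph{Invent. Math.}, 65:331--378, 1982.

\bibitem{CRS} C.~Cibils, M.~J.~Redondo and A.~Solotar.
Full and convex linear subcategories are incompressible.
arXiv:1004.5553.

\bibitem{Ga} P.~Gabriel.
The universal cover of a representation-finite algebra.
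In \emph{Representations of Algebras}, Lecture Notes in Math. 903,
Springer, 1981.

\bibitem{HU} D.~Happel and L.~Unger.
On a partial order of tilting modules.
\emph{Algebr. Represent. Theory}, 8:147--156, 2005.

\bibitem{HX} W.~Hu and C.~Xi.
Almost $\mathcal D$-split sequences and derived equivalences.
arXiv:0810.4757.

\bibitem{La} S.~Ladkani.
Perverse equivalences, BB-tilting, mutations and applications.
arXiv:1001.4765.

\bibitem{LM} P.~Le~Meur.
On Galois coverings and tilting modules.
\emph{J. Algebra}, 319:4961--4999, 2008.
Numbering as in arXiv:math/0609647.

\bibitem{LM2} P.~Le~Meur.
Topological invariants of piecewise hereditary algebras.
arXiv:math/0702457.

\bibitem{PPW} C.~Paquette, D.~Prasad and D.~Wehlau.
Galois coverings, $\tau$-rigidity and mutations.
arXiv:2410.21592.

\bibitem{RS} C.~Riedtmann and A.~Schofield.
On a simplicial complex associated with tilting modules.
\emph{Comment. Math. Helv.}, 66:70--78, 1991.

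\end{thebibliography}
\end{document}
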